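# A short proof of the weighted equitable coloring theorem, with 2Δ colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barman and Viswanathan proved that a vertex-weighted graph of maximum degree $\Delta$ can be colored in polynomial time with $O(\varepsilon^{-2}\log(1/\varepsilon)\,\Delta)$ colors so that the class weights agree up to one vertex and a factor $1+\varepsilon$. We give a one-page, self-contained proof based on a single exchange move and a single averaging inequality. The proof needs only $2\Delta$ colors, whatever the value of $\varepsilon$. With $\varepsilon=0$, it shows that a coloring that is exactly equitable up to one vertex exists for every number of colors $k\ge 2\Delta$. The best previous bound was $3\Delta-1$.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph with $n$ vertices, maximum degree $\Delta$, and vertex weights $w(v)\ge 0$. In algorithmic statements, all input numbers are rational. We write $w(S)=\sum_{v\in S}w(v)$, and $N(v)$ for the set of neighbors of $v$. We abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$.

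A *partial $k$-coloring* is a list of $k$ pairwise disjoint, possibly empty, independent sets, called *classes*. It is a *$k$-coloring* if the classes cover $V$. Its *level* is the smallest weight of a class.

For $\alpha\ge1$, a partial coloring of level $L$ is *$\alpha$-equitable up to one vertex*, or *$\alpha$-EQ1*, if every nonempty class $C$ contains a vertex $x$ with
$$w(C-x)\le \alpha L .$$
Equivalently, a class without its heaviest vertex weighs at most $\alpha$ times as much as any class. When $\alpha=1$ we simply write EQ1.

The following is the main theorem of Barman and Viswanathan.

**Theorem 1** ([2, Theorem 1.4]). *Let $\varepsilon\in(0,0.1]$, and let $k$ be a positive integer with*
$$k\ \ge\ \frac{4(1+\varepsilon)^2}{\varepsilon^2}\Big(\ln\frac1\varepsilon+4\Big)\Delta .$$
*Then $G$ has a $(1+3\varepsilon)$-EQ1 $k$-coloring, and one can be computed in polynomial time.*

### Previous proofs

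We know of three routes to Theorem 1.

1. **Barman and Viswanathan [2]** first prove a theorem on colorings that are equitable on every part of a vertex partition. This uses the Hajnal–Szemerédi theorem [6] and augmenting paths. They then put the vertices into geometric weight buckets, set vertices aside until the bucket sizes are suitable, and color those vertices separately.

2. **Markakis and Samaris [11]** obtain the factor $\alpha=(r+1)/(r-1)$, where $r=\lfloor k/\Delta\rfloor\ge2$, in a more general fair division setting. Thus $O(\Delta/\varepsilon)$ colors suffice. They sort the vertices into blocks of size $k$ and assign each block by a maximum matching. Hall's theorem bounds how often a class is missed. A second algorithm places the leftover vertices while controlling each class's share of the initial blocks.

3. **Haviv [8]** shows that exact EQ1 colorings exist for $k\ge3\Delta-1$, and can be found in polynomial time for $k\ge(3+\delta)\Delta$ with $\delta>0$ fixed. These are the best previous bounds for exact EQ1. The proof is a short reduction to strong coloring, and the difficulty lies in the results it invokes. Existence uses Haxell's theorem [9]. The algorithm uses Harris's deterministic local lemma algorithms [7] and the independent transversal algorithms of [4, 5]. Haviv notes that the strong $2\Delta$-colorability conjecture (see [1]) would lower the existence bound to $2\Delta$.

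### What is new

We prove the following stronger statement directly.

**Theorem 2.** *Let $k\ge 2\Delta$ be a positive integer.*

*(a) $G$ has an EQ1 $k$-coloring.*

*(b) For $0<\varepsilon\le1$, a $(1+\varepsilon)$-EQ1 $k$-coloring of $G$ can be computed deterministically in time polynomial in the input size and $1/\varepsilon$.*

Part (b) implies Theorem 1 in full, including its running time. Part (a) establishes the bound $2\Delta$ for EQ1 without the strong colorability conjecture. One argument proves both parts. It invokes no other theorem, and it uses no buckets, blocks, matchings or transversals.

The idea is as follows. Suppose an uncolored vertex $v$ would overload every class that contains no neighbor of $v$. Then each of these classes, once given $v$, can spare any one of its vertices. By averaging, one of these vertices outweighs its neighbors in the lightest class. We move it there and uncolor those neighbors.

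The individual devices are familiar. Moving vertices along a chain of classes is standard in equitable coloring [10]. Shrinking a set to a minimal subset above a threshold is the "minimal envied subset" device of [3], also used in [2, Theorem 1.1]. Measuring progress by the lightest classes follows leximin arguments such as those in [12]. Our contribution is the weighted exchange that combines them.

## 2. The proof

Fix a positive integer $k\ge2\Delta$ and a number $\varepsilon\in[0,1]$, possibly zero. Put
$$\alpha=1+\varepsilon,\qquad \beta=1+\varepsilon/n,$$
so that $1\le\beta\le\alpha$.

**Lemma 3.** *Suppose an $\alpha$-EQ1 partial $k$-coloring has level $L$, a class $B$ of weight $L$, and an uncolored vertex $v$. Then in polynomial time we can obtain another $\alpha$-EQ1 partial $k$-coloring by one of two steps:*

- ***Insertion:*** *add $v$ to one class.*
- ***Exchange:*** *replace $B$ and one other class by two classes, each of weight greater than $\beta L$.*

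*Proof.* Neither step lowers the level. So the $\alpha$-EQ1 property is preserved provided each changed class weighs at most $\alpha L$ after the removal of some vertex.

Call a class *free* if it contains no neighbor of $v$. At least $k-\Delta\ge\Delta$ classes are free. If $w(C+v-x)\le\alpha L$ for some free class $C$ and some $x\in C+v$, insert $v$ into $C$. Otherwise,
$$w(C+v-x)>\alpha L\qquad\text{for every free class $C$ and every } x\in C+v. \tag{1}$$

Taking $x=v$ shows that every free class weighs more than $\alpha L$. In particular $B$ is not free, so $\Delta\ge1$, and the union $U$ of the free classes satisfies $w(U)>\Delta\alpha L$.

For $u\in U$, define the *gain*
$$g(u)=w(u)-w(N(u)\cap B).$$
Each vertex of $B$ has at most $\Delta$ neighbors, so
$$\sum_{u\in U}g(u)\ \ge\ w(U)-\Delta\,w(B)\ >\ \Delta\alpha L-\Delta L\ \ge\ \varepsilon L. \tag{2}$$
Since $|U|\le n$, some $u\in U$ has $g(u)>\varepsilon L/n$. Let $C$ be the free class containing $u$. Replace $B$ and $C$ by
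$$
\begin{aligned}
B'&=(B\setminus N(u))+u,\\
C'&=\text{an inclusion-minimal subset of } C+v-u \text{ of weight greater than } \alpha L .
\end{aligned}
$$
The set $C'$ exists by (1). To find it, delete vertices from $C+v-u$ one at a time for as long as some deletion leaves weight greater than $\alpha L$.

The set $B'$ is independent by construction, and $C'$ is independent because $C$ is free. They are disjoint subsets of $B\cup C\cup\{v\}$, so we again have a partial coloring. Their weights satisfy
$$w(B')=L+g(u)>\beta L,\qquad w(C')>\alpha L\ge\beta L .$$
Finally, $w(B'-u)\le L\le\alpha L$, and by minimality $w(C'-x)\le\alpha L$ for every $x\in C'$. ∎

**Proof of Theorem 2.** If $k\ge n$, give each vertex its own color. Otherwise, start with the $k$ heaviest vertices as singleton classes, which form an $\alpha$-EQ1 partial coloring. Apply Lemma 3 as long as some vertex is uncolored. It remains to bound the number of steps.

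Divide the run into *phases*, ending a phase at its $k$-th exchange. The last phase may be incomplete. At most $n$ insertions occur in a row, so a phase has at most $k(n+1)$ steps.

Consider a phase that starts at level $L_0$, and call a class *low* if it weighs at most $\beta L_0$. The level never decreases, so the two classes produced by an exchange are not low. An insertion cannot turn a class that is not low into a low one. While any class is low, the lightest class $B$ is low, so each exchange reduces the number of low classes. There are only $k$ classes. Hence
$$\text{a complete phase that starts at level $L_0$ ends at a level greater than } \beta L_0. \tag{3}$$

The level takes only finitely many values, so by (3) the process stops. It then has an $\alpha$-EQ1 coloring of all of $G$. With $\varepsilon=0$, this proves (a).

For (b), let $t$ be the weight of the $k$-th heaviest vertex. The level starts at $t$. It never exceeds $nt$, because some class contains none of the $k-1$ heaviest vertices. If $p\ge1$ phases are completed, then (3) gives $\beta^p t<nt$, so $t>0$ and $\beta^p<n$. Since $\beta\ge2^{\varepsilon/n}$, we get $p<(n/\varepsilon)\log_2 n$. The run therefore has $O(kn^2\varepsilon^{-1}\log n)$ steps, each taking polynomial time. ∎

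**Proof of Theorem 1.** As before, we may assume $k<n$. If $\Delta\ge1$, the hypothesis gives $k\ge2\Delta$ and $1/\varepsilon\le k<n$. Apply Theorem 2(b) with $1/n$ in place of $\varepsilon$. The resulting coloring is $(1+1/n)$-EQ1, hence $(1+3\varepsilon)$-EQ1. The running time is polynomial in the size of $(G,w)$, independently of $\varepsilon$.

If $\Delta=0$, no exchange ever occurs, so the process with $\alpha=1$ finds an EQ1 coloring in at most $n$ insertions. ∎

## 3. Remarks

**Fewer colors.** For $\Delta<k<2\Delta$, run the same argument with $\alpha=\Delta/(k-\Delta)$ and $\beta=1$. Inequality (2) becomes
$$\sum_{u\in U}g(u)>(k-\Delta)\alpha L-\Delta L=0,$$
so some gain is positive, and the rest of the existence proof is unchanged. Thus $G$ has a $\frac{\Delta}{k-\Delta}$-EQ1 $k$-coloring. For $k>3\Delta/2$, this improves the factor $2$ of [2, Theorem 1.1].

**The threshold for exact EQ1.** For odd $\Delta\ge3$, EQ1 colorings can fail to exist when $k<3\Delta/2$ [2, Theorem 1.2]. The best constant $c$ such that $k\ge c\Delta$ always suffices for large $\Delta$ therefore lies between $3/2$ and $2$.

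**What is not claimed.** For $\varepsilon=0$ and integer weights, (3) bounds the number of complete phases by $w(V)$, which is only pseudo-polynomial. So we do not recover Haviv's polynomial-time algorithm for exact EQ1 with $(3+\delta)\Delta$ colors, nor the results of [8] on ordinal preferences and signed weights. None of these is part of Theorem 1. We do not know whether an exact EQ1 coloring with $2\Delta$ colors can be found in polynomial time.
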